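\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\cO}{\mathcal{O}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\PP}{\mathbb{P}^{1}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Rp}{\mathbb{R}^{+}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\me}{\mathrm{me}}
\newcommand{\sh}{\mathrm{sh}}
\DeclareMathOperator{\st}{st}

\title[Metric valued fields of arbitrary characteristic]{An Approximate AKE Principle for Metric Valued Fields of Arbitrary Characteristic}
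\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hils and Ludwig described elementary equivalence of metric valued fields of equicharacteristic $0$ with dense value group. We give a description in every characteristic, with no hypothesis on imperfection or defect. In characteristic $p$, the theory of any one truncation of the valuation ring, taken up to a residue shift, is a complete invariant. In mixed characteristic the same holds below a sharp radius given by a different. This radius is positive unless some model of the theory contains a perfectoid subfield.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{metric valued field} is a field $K$ which is complete for a non-archimedean absolute value. Ben Yaacov \cite{BY} made its projective line $K\PP$ into a structure of continuous logic. Call $K$ \emph{dense} if its value group is dense in $\Rp$. Hils and Ludwig \cite[Theorem~A]{HL} proved an approximate Ax--Kochen--Ershov (AKE) principle for dense fields of equicharacteristic $0$. It says that the theories of the value group and the residue field form a complete invariant of the theory of $K\PP$, once one allows for the \emph{residue shift} which they undergo in a metric ultrapower.

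In this article we remove the assumption on the characteristic. Because of defect, the value group and the residue field of $K$ no longer suffice (Example~\ref{ex:defect}). Following Jahnke and Kartas \cite{JK}, we thicken the residue field. For $0<r<1$ put
\[R_r(K)=\{x\in K:|x|\le 1\}/\{x\in K:|x|\le r\},\]
and let $\fR_r(K)$ be the classical theory of this ring in the language of rings. The residue shift becomes an operation $\fR\mapsto\fR^{\sh}$ on such theories: take an ultrapower and localise it at its nilradical. In mixed characteristic $(0,p)$ we also attach to $K$ a number $\delta(K)\ge0$, its \emph{different} (Definition~\ref{def:different}). Set
\[\rho(K)=\begin{cases}1&\text{in equicharacteristic $0$ or $p$,}\\ \delta(K)\,|p|^{1/(p-1)}&\text{in mixed characteristic $(0,p)$.}\end{cases}\]

\begin{theoremA}[Theorem~\ref{thm:main}]
Let $K,F$ be dense metric valued fields with the same characteristic and the same residue characteristic. For every $r$ with $0<r<\rho(K)$,
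\[K\PP\equiv F\PP\quad\Longleftrightarrow\quad\fR_r(K)^{\sh}=\fR_r(F)^{\sh}.\]
If $\rho(K)=0$, then $K\PP\equiv F\PP$ if and only if this equality holds for all $r$.
\end{theoremA}

In characteristic $p$, an arbitrarily thin thickening of the residue field therefore determines the whole theory. In mixed characteristic the bound is sharp: for every $p$ there is a field with $\rho(K)>0$ for which the equivalence fails at $r=\rho(K)$ (Example~\ref{ex:sharp}). When $\rho(K)=0$, it can happen that no single radius suffices (Example~\ref{ex:perfectoid}). Our second result identifies this exceptional case.

\begin{theoremB}[Theorem~\ref{thm:perfectoid}]
Let $K$ be a dense metric valued field of mixed characteristic. Then $\rho(K)=0$ if and only if some $L$ with $L\PP\equiv K\PP$ contains a perfectoid subfield.
\end{theoremB}

The closest earlier results are in classical logic. AKE principles relative to a truncated valuation ring were proved by Jahnke and Kartas \cite{JK} for a class containing the perfectoid fields, and by Jahnke and van der Schaaf \cite{JS} for certain fields with perfect completion. Jahnke, Ketelsen and Vermeulen \cite{JKV} treat mixed characteristic, using an enrichment of $\cO/p$. In all three papers Frobenius is surjective on the truncation, so they do not apply to any imperfect metric valued field. Perfectoid fields are studied in continuous logic in \cite{RSS} and as pure fields in \cite{JL}. The last sentence of Theorem~A is a metric form of the known reduction to the family of all rings $\cO/p^n$; see \cite{vdD}. Lee and Lee \cite{LL} showed that one of these rings suffices for finitely ramified fields with perfect residue field. Kartas showed that no fixed one suffices for deeply ramified fields; see \cite[Example~2.3]{JKV}. Theorems A and B show that, for dense metric valued fields, perfectoid subfields are the only possible cause of this failure.

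One would like to pass to the limit $r\to1$ and use only the shifted residue field, that is, the residue field of a metric ultrapower $K^{\me}$. This field does not change when $|\cdot|$ is replaced by a power $|\cdot|^s$. So it can determine the theory of $K\PP$ only if that theory does not change either. We then call $K$ \emph{scale invariant}.

\begin{theoremC}[Theorem~\ref{thm:scale}]
Let $K,F$ be dense and scale invariant. Then $K\PP\equiv F\PP$ if and only if the residue fields of $K^{\me}$ and $F^{\me}$ are elementarily equivalent.
\end{theoremC}

This applies, for instance, to Hahn fields with divisible value group over arbitrary, possibly imperfect, fields. We have not been able to decide whether every dense metric valued field of characteristic $p$ is scale invariant. Thus we do not prove that the thickening in Theorem~A can always be dispensed with in characteristic $p$.

Theorem~A rests on one observation. Every dense metric valued field of residue characteristic $p$ is elementarily equivalent to the completion of a countable field for which $\cO/p$ has a $p$-basis. Homomorphisms out of such a valuation ring can be lifted step by step, as in the classical theory of $p$-bases \cite[Ch.~0, \S21]{EGA}. In mixed characteristic each step has a single obstruction, which we remove by a Newton iteration.

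\subsection*{Structure of the article}
Section~\ref{S:prelim} contains background and two lemmas on residue rings. Section~\ref{S:shift} introduces the residue shift and the different. The main theorem is stated, with examples, in Section~\ref{S:main} and proved in Section~\ref{S:proof}. Theorems B and C are proved in Sections~\ref{S:perfectoid} and~\ref{S:scale}.

\section{Preliminaries}\label{S:prelim}

\subsection{Notation and prerequisites}
A \emph{real-valued field} is a field $K$ with a non-archimedean absolute value, not necessarily complete. We write $\cO_K$ for its valuation ring, $k_K$ for its residue field and $\widehat K$ for its completion. For $0\le r<1$ let $I_r=\{x:|x|\le r\}$ and $R_r(K)=\cO_K/I_r$. A non-zero element of $R_r(K)$ has a well-defined absolute value. If $r>0$, then $R_r(K)=R_r(\widehat K)$.

A dense metric valued field of residue characteristic $p$ is \emph{perfectoid} if Frobenius is surjective on $\cO_K/p$. Its value group is then $p$-divisible \cite[Lemma~3.2]{Sch}. Subfields always carry the induced absolute value.

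For rings and valued fields, $\equiv$ denotes classical elementary equivalence. When we use the Keisler--Shelah Theorem we take the ultrafilter countably incomplete, which can be arranged by passing to a further ultrapower.

\subsection{Metric valued fields}
We refer to \cite{BBHU} for continuous logic. The language of $K\PP$ is countable, and it has a predicate $\|P\|$ for every polynomial $P$ over $\ZZ$. The subset $\cO_K\subseteq K\PP$ is given by the closed condition $d(x,\infty)=1$, and $\|P(a)\|=|P(a)|$ for tuples $a$ from $\cO_K$.

\begin{fact}[{\cite[Theorem~1.8]{BY}, \cite[Section~3]{HL}}]\label{fact:ultra}
The structures $K\PP$ form an elementary class, and their embeddings correspond to isometric embeddings of fields. Let $K^*$ be the classical ultraproduct of metric valued fields $K_i$ along $\cD$, and put $\st|x|=\lim_{\cD}|x_i|\in[0,\infty]$ for $x=(x_i)\in K^*$. Then the metric ultraproduct of the $K_i\PP$ is the projective line over
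\[K^{\me}=\{x:\st|x|<\infty\}/\{x:\st|x|=0\},\]
with the absolute value induced by $\st|\cdot|$.
\end{fact}

For a single field $K$, we write $K^{\me}$ for a metric ultrapower along a countably incomplete ultrafilter. We call $K$ \emph{saturated} if $K\PP$ is $\aleph_1$-saturated. The field $K^{\me}$ is saturated, and a dense saturated field has value group $\Rp$.

\begin{lemma}\label{lem:bf}
If $K,F$ are saturated and $K\PP\equiv F\PP$, then the rings $\cO_K$ and $\cO_F$, expanded by predicates for all the ideals $I_r$, are elementarily equivalent.
\end{lemma}

\begin{proof}
By saturation, the pairs of finite tuples from $\cO_K$ and $\cO_F$ with the same continuous type form a back-and-forth system. The type of $a$ determines $|P(a)|$ for all $P$, so these pairs are partial isomorphisms.
\end{proof}

\subsection{Residue rings}

\begin{lemma}\label{lem:isometry}
Let $K,F$ be dense real-valued fields and $0<r<1$. Every ring isomorphism $R_r(K)\to R_r(F)$ preserves absolute values.
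\end{lemma}

\begin{proof}
Let $x,y\in R_r(K)$ be non-zero, with $y$ a non-unit. Let $n$ be least with $y^n=0$, and let $m<n$ be greatest with $y^m\mid x$. Then $|y|^n\le r<|y|^{n-1}$ and $|y|^{m+1}<|x|\le|y|^m$. Hence
\[\frac mn\le\frac{\log|x|}{\log r}<\frac{m+1}{n-1}.\]
This interval has length at most $2/(n-1)$. Isomorphisms preserve $m$ and $n$, and by density $n$ can be made arbitrarily large.
\end{proof}

\begin{lemma}\label{lem:close}
Let $K,F$ be dense real-valued fields, with $F$ complete. Let $0<r\le\eta<1$ and $0\le s\le r$. Suppose that $\phi:R_r(K)\to R_r(F)$ is an isomorphism, and that $\psi:\cO_K\to R_s(F)$ is a ring homomorphism which agrees with $\phi$ modulo $I_\eta$. Then every $\psi(x)$ has a representative of absolute value $|x|$. If $s=0$, then $\psi$ extends to an isometric isomorphism $\widehat K\to F$.
\end{lemma}

\begin{proof}
For $|x|>\eta$ the first assertion follows from Lemma~\ref{lem:isometry}. Fix $\pi\in K$ with $\eta<|\pi|<1$. Every non-zero $x\in\cO_K$ is of the form $\pi^ny$ with $|\pi|<|y|\le1$, so the assertion holds for all $x$. If $s=0$, then $\psi$ is therefore isometric. As $\phi$ is onto, $\cO_F=\psi(\cO_K)+\psi(\pi)\cO_F$. Iterating this shows that $\psi$ has dense image.
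\end{proof}

\section{Ultraproducts and residue shift}\label{S:shift}

\begin{definition}
Let $R$ be a non-zero quotient of a valuation ring and $\cD$ a countably incomplete ultrafilter. The ideals of the ultrapower $R^{\cD}$ are totally ordered, so its nilradical is prime. Let $R^{\sh}$ be the localisation of $R^{\cD}$ at this prime. If $\fR$ is the theory of $R$, its \emph{shift} $\fR^{\sh}$ is the theory of $R^{\sh}$.
\end{definition}

The shift depends only on $\fR$. Indeed, between two $\aleph_1$-saturated models of $\fR$ the finite elementary maps form a back-and-forth system which respects nilpotency. So the two models remain elementarily equivalent when the nilradical is named, and the localisation is then interpretable.

The next statement extends \cite[Proposition~3.10]{HL} from residue fields to residue rings. The same localisation is used in \cite{JK}.

\begin{proposition}[Residue shift]\label{prop:shift}
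Let $K$ be a dense metric valued field and $0<r<1$. Then $R_r(K)^{\sh}\cong R_r(K^{\me})$, both sides being formed with the same $\cD$.
\end{proposition}

\begin{proof}
Write $R_r(K)^{\cD}=\cO^*/I_r^*$. The class of $x\in\cO^*$ is nilpotent if and only if $\st|x|<1$. So the natural map $\cO^*/I_r^*\to R_r(K^{\me})$ extends to $R_r(K)^{\sh}$.

Let $x\in K^*$ with $\st|x|\le1$. Either $x\in\cO^*$, or $x^{-1}\in\cO^*$ and $\st|x^{-1}|=1$. Hence the extended map is onto.

Now let $x\in\cO^*$ with $\st|x|\le r$. Then $ux\in I_r^*$ for every $u\in K$ with $|u|<1$. By density and the $\aleph_1$-saturation of $K^*$, there is $u\in\cO^*$ with $\st|u|=1$ and $ux\in I_r^*$. Hence the extended map is injective.
\end{proof}

\begin{corollary}\label{cor:shift}
Let $K,F$ be dense metric valued fields and $0<r<1$.
\begin{enumerate}
\item If $K\PP\equiv F\PP$, then $\fR_r(K)^{\sh}=\fR_r(F)^{\sh}$.
\item If $\fR_r(K)^{\sh}=\fR_r(F)^{\sh}$, there are saturated $K',F'$ with $K'\PP\equiv K\PP$, $F'\PP\equiv F\PP$ and $R_r(K')\cong R_r(F')$.
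\end{enumerate}
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:shift}, equality of the shifts means that $R_r(K^{\me})\equiv R_r(F^{\me})$. So (1) follows from Lemma~\ref{lem:bf}. For (2), these two rings have isomorphic ultrapowers by Keisler--Shelah. Localise at the nilradicals and apply Proposition~\ref{prop:shift} to $K^{\me}$ and $F^{\me}$.
\end{proof}

Let $K$ be a real-valued field of residue characteristic $p$. We call a family $b=(b_i)$ in $\cO_K$ \emph{free} if its residues are $p$-independent in $k_K$. Unless stated otherwise, $\alpha$ ranges over the finitely supported multi-indices with $0\le\alpha_i<p$, and all sums over $\alpha$ are finite. If $b$ is free, then
\begin{equation}\label{eq:orth}
\Bigl|\sum_\alpha c_\alpha^p\,b^\alpha\Bigr|=\max_\alpha|c_\alpha|^p\qquad(c_\alpha\in K),
\end{equation}
as one sees by dividing by the largest $c_\alpha^p$ and taking residues. For any power $q$ of $p$, the same formula holds with exponent $q$ and $0\le\alpha_i<q$.

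\begin{definition}\label{def:different}
Let $K$ have mixed characteristic and let $0<s<1$. An \emph{$s$-relation} in $K$ consists of a free tuple $b_1,\dots,b_n$ and elements $a_1,\dots,a_n\in\cO_K$ such that
\[|a_1|>s\qquad\text{and}\qquad a_1\,db_1+\dots+a_n\,db_n\in I_s\,\Omega_{\cO_K/\ZZ}.\]
If $K$ is a dense metric valued field, its \emph{different} $\delta(K)$ is the supremum of all $s$ such that $K^{\me}$ has an $s$-relation. If there is no such $s$, we put $\delta(K)=0$.
\end{definition}

An identity between K\"ahler differentials follows from finitely many instances of the sum and product rules. So an $s$-relation persists in any subfield containing a suitable finite set of witnesses. For the same reason, the existence of an $s$-relation is a disjunction of first-order sentences about $(\cO_K,I_s)$. By Lemma~\ref{lem:bf}, $\delta(K)$ depends only on the theory of $K\PP$, and it may be computed in any saturated model.

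\section{Main theorem}\label{S:main}

Recall that $\rho(K)=1$ in equicharacteristic, and that $\rho(K)=\delta(K)|p|^{1/(p-1)}$ in mixed characteristic $(0,p)$.

\begin{theorem}[Theorem A]\label{thm:main}
Let $K,F$ be dense metric valued fields with the same characteristic and the same residue characteristic. The following are equivalent:
\begin{enumerate}
\item $K\PP\equiv F\PP$;
\item $\fR_r(K)^{\sh}=\fR_r(F)^{\sh}$ for all $r$ with $0<r<1$.
\end{enumerate}
If $\rho(K)>0$, they are also equivalent to:
\begin{enumerate}
\item[(3)] $\fR_r(K)^{\sh}=\fR_r(F)^{\sh}$ for some $r$ with $0<r<\rho(K)$.
\end{enumerate}
\end{theorem}

In particular, $K\PP\equiv F\PP$ as soon as $R_r(K)\equiv R_r(F)$ for one $r$ with $0<r<\rho(K)$.

\begin{example}[Value group and residue field do not suffice]\label{ex:defect}
Let $k$ be algebraically closed of characteristic $p$. Let $F=k((t^{\QQ}))$, and let $K$ be the closure of $k(t^{\QQ})$ in $F$. The two fields have the same value group and residue field, and $F$ is algebraically closed. Abhyankar's polynomial $X^p-X-1/t$ has no root in $K$. Indeed, every $x\in K$ has a finite polar part, so $x^p-x$ has either no polar term or at least two. The algebraically closed non-trivially valued fields form an elementary class \cite{BY}, so $K\PP\not\equiv F\PP$.
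\end{example}

In the next two examples we normalise $|p|=1/p$. By Hensel's Lemma, a non-zero integer $a$ is an $n$-th power in a metric valued field of characteristic $0$ if and only if $\inf_y\|y^n-a\|=0$. So this property is determined by the continuous theory.

\begin{example}[The bound is sharp]\label{ex:sharp}
Fix a prime $\ell\ne p$. For $\kappa\in\{0,1\}$ and $n\ge0$, the ring
\[\ZZ_p[[X^{1/(p\ell^n)}]]\big/\bigl(X^{p-1}+p(1+\kappa X^p)\bigr)\]
is a discrete valuation ring with uniformiser $X^{1/(p\ell^n)}$ and residue field $\FF_p$. Let $M_\kappa$ be the completed fraction field of the union over $n$. It is dense, and $|X|^{p-1}=|p|$. The presentation shows that $R_r(M_0)\cong R_r(M_1)$ for
\[r=|pX^p|=|p|^2\,|p|^{1/(p-1)}.\]

In $M_0$ we have $-p=y^p$ with $y=X^{(p-1)/p}$. If $-p$ were a $p$-th power in $M_1$, we would have $1+X^p=(1+z)^p$ with $|z|<1$. Comparing absolute values gives $z=Xx$ with $|x|\le1$. Dividing by $X^p$ and taking residues then gives $\bar x^p-\bar x=1$ in $\FF_p$, which is impossible. Thus $M_0\PP\not\equiv M_1\PP$, and Theorem~\ref{thm:main} yields $\delta(M_0)\le|p|^2$.

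On the other hand, $|y|$ is not a $p$-th power in the value group of $M_0$. So $|y-z^p|\ge|y|$ for all $z$ in $M_0$, and hence for all $z$ in $M_0^{\me}$. In $M_0^{\me}$ write $y=c^{p^2}b$ with $|b|=1$. Then $b$ is free. Differentiating $c^{p^3}b^p=-p$ gives $p^2b^{-1}\,db\in p^3\Omega$. This is an $s$-relation whenever $|p|^3\le s<|p|^2$. Hence $\delta(M_0)=|p|^2$, and the radius $r$ above is exactly $\rho(M_0)$.
\end{example}

\begin{example}[No single radius need suffice]\label{ex:perfectoid}
This is a variant of the example of Kartas in \cite[Example~2.3]{JKV}. Let $p$ be odd. For $u\in1+p\ZZ_p$ let $L_u$ be the completed fraction field of $\ZZ_p[T^{1/p^\infty}]/(T-pu)$, which is perfectoid. Take $u=1+p^m$ with $m\ge1$. Then $R_r(L_u)\cong R_r(L_1)$ for $r\ge|p|^{m+1}$. We show that $L_u\PP\not\equiv L_1\PP$.

In $L_1$, the element $p$ is a $p^m$-th power. Suppose that this holds in $L_u$ too. Then $u$ is a $p^m$-th power in $L_u$. Write $u=w^{p^{m-1}}$ with $w\in1+p+p^2\ZZ_p$. The value group of $L_u$ does not contain $|p|^{1/(p-1)}$, so $L_u$ has no primitive $p$-th root of unity. Hence $w$ is a $p$-th power. With $\varpi=T^{1/p}$ we get $w=(1+\varpi x)^p$ for some $x\in\cO_{L_u}$, and therefore
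\[x^p+\varpi x=1\qquad\text{in }\cO_{L_u}/\varpi^2=\FF_p[\varpi^{1/p^\infty}]/(\varpi^2).\]
The constant term of $x$ is $1$, so there is a greatest exponent $\gamma<1/(p-1)$ occurring in $x$. As $\gamma<(1+\gamma)/p<1/(p-1)$, the term $\varpi^{1+\gamma}$ of $\varpi x$ is not cancelled by any term of $x^p$. This is a contradiction.
\end{example}

\section{Proof of Theorem A}\label{S:proof}

\subsection{Models with a $p$-basis}

\begin{definition}
A \emph{based field} is a dense real-valued field $K$ of residue characteristic $p$ with $p$-divisible value group, together with a free family $b$ such that every $x\in\cO_K$ can be written as
\begin{equation}\label{eq:basis}
x=\sum_\alpha c_\alpha^p\,b^\alpha+py\qquad(c_\alpha,y\in\cO_K).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:extend}
Let $K$ be dense and saturated, of residue characteristic $p$, and let $x\in\cO_K$. Every finite free tuple extends to a finite free tuple with respect to which $x$ has the form \eqref{eq:basis}.
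\end{lemma}

\begin{proof}
Let $b$ be the given tuple. By saturation we can choose $c_\alpha\in\cO_K$ so that $z=x-\sum c_\alpha^pb^\alpha$ has least possible absolute value. If $|z|\le|p|$ we are done. Otherwise, since the value group is $\Rp$, we can write $z=c^pb'$ with $c\in\cO_K$ and $|b'|=1$. It suffices to show that $(b,b')$ is free. If it is not, then $b'=\sum e_\alpha^pb^\alpha+w$ with $e_\alpha\in\cO_K$ and $|w|<1$. Replacing $c_\alpha$ by $c_\alpha+ce_\alpha$ replaces $z$ by an element of $c^pw+p\cO_K$. This contradicts the minimality of $|z|$.
\end{proof}

\begin{proposition}\label{prop:based}
Let $K,F$ be dense and saturated, of residue characteristic $p$, and let $\phi:R_r(K)\to R_r(F)$ be an isomorphism. Let $S\subseteq K$ be countable and let $b^0$ be a finite free tuple in $K$. There are countable subfields $K_0\subseteq K$ and $F_0\subseteq F$, with $S\subseteq K_0$, such that:
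\begin{enumerate}
\item $\widehat{K_0}\PP\preceq K\PP$ and $\widehat{F_0}\PP\preceq F\PP$;
\item $\phi$ restricts to an isomorphism $R_r(K_0)\to R_r(F_0)$;
\item $K_0$ is based with respect to a family which extends $b^0$ and is free in $K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $S$ and $b^0$, and close off in $K$ and $F$ simultaneously under the field operations and under fixed choices of the following:
\begin{itemize}
\item approximate witnesses for the Tarski--Vaught test, for a countable dense set of formulas, as in the downward L\"owenheim--Skolem Theorem \cite[Section~7]{BBHU};
\item representatives of $\phi(x)$ and $\phi^{-1}(y)$, for $x\in\cO_K$ and $y\in\cO_F$;
\item an element of absolute value $|x|^{1/p}$, for $x\in K$;
\item the tuple and the coefficients given by Lemma~\ref{lem:extend}, for each $x\in\cO_K$ and each finite tuple which is free in $K$.
\end{itemize}
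The resulting fields are countable and satisfy (1) and (2). In particular they are dense. Now enumerate $\cO_{K_0}$ and extend $b^0$ inside $K_0$, one element of $\cO_{K_0}$ at a time, using the last closure property. The tuple is finite at each stage, and the union of these tuples is as required in (3).
\end{proof}

\subsection{Lifting homomorphisms}
In this subsection $(K,b)$ is a based field and $A=\cO_K$. In mixed characteristic, fix $\varpi\in A$ and a unit $u$ with $\varpi^p=pu$. In characteristic $p$, put $\varpi=0$ and $u=1$.

Let $Q=\ZZ[X_a:a\in A]$. Write $f\mapsto\bar f$ for the homomorphism $Q\to A$ sending $X_a$ to $a$, and let $J$ be its kernel. Put $Y_i=X_{b_i}$ and
\[\xi=X_\varpi^p-pX_u\in J.\]
The next lemma says that $\xi$ is the only relation which can obstruct a lifting. In this respect it resembles Fontaine's generator of the kernel of $\theta$ for a perfectoid field.

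\begin{lemma}\label{lem:lift}
Let $B$ be a ring and $I$ an ideal with $pI=I^p=0$. If $K$ has characteristic $p$, assume that $pB=0$. Let $\Phi:Q\to B$ be a homomorphism with $\Phi(J)\subseteq I$ and $\Phi(\xi)=0$. Then there is a homomorphism $\psi:A\to B$ such that $\psi(\bar f)\equiv\Phi(f)\pmod I$ for all $f\in Q$, and $\psi(b_i)=\Phi(Y_i)$ for all $i$.
\end{lemma}

\begin{proof}
The elements $f=\sum f_\alpha^pY^\alpha+pg$, with $f_\alpha,g\in Q$, form a subring $Q'$ of $Q$. It contains the $Y_i$, and it maps onto $A$ by \eqref{eq:basis}. So it suffices to show that $\Phi$ vanishes on $Q'\cap J$.

Suppose that $f$ as above lies in $J$. By \eqref{eq:orth} we have $|\bar f_\alpha|^p\le|p|$. Hence $f_\alpha\in X_\varpi g_\alpha+J$ for some $g_\alpha\in Q$. Since $(y+z)^p=y^p$ for $y\in B$ and $z\in I$, and since $\Phi(\xi)=0$, we get
\[\Phi(f_\alpha)^p=\Phi(X_\varpi g_\alpha)^p=p\,\Phi(X_ug_\alpha^p).\]
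Put $h=g+X_u\sum g_\alpha^pY^\alpha$. Then $\Phi(f)=p\,\Phi(h)$ and $p\bar h=\bar f=0$. In characteristic $p$ we conclude from $pB=0$. In mixed characteristic $h\in J$, so $\Phi(f)\in pI=0$.
\end{proof}

\begin{proposition}\label{prop:charp}
Let $K$ have characteristic $p$, and let $F$ be a dense metric valued field of characteristic $p$. If $R_r(K)\cong R_r(F)$ for some $0<r<1$, then $\widehat K$ and $F$ are isometrically isomorphic.
\end{proposition}

\begin{proof}
Let $0<s<1$ and let $\psi:A\to R_s(F)$ be a homomorphism. Lift it to $\Phi:Q\to R_{s^p}(F)$, and put $I=I_s/I_{s^p}$. Then $\Phi(\xi)=\Phi(X_0)^p\in I^p=0$. By Lemma~\ref{lem:lift}, $\psi$ lifts to a homomorphism $A\to R_{s^p}(F)$. Starting from the given isomorphism and iterating, we obtain in the limit a homomorphism $A\to\cO_F$ which induces it. Apply Lemma~\ref{lem:close}.
\end{proof}

For the rest of this subsection $K$ has mixed characteristic. A derivation on $A$ is \emph{$i$-normalised} if it sends $b_i$ to $1$ and $b_j$ to $0$ for $j\ne i$. We use the same term for derivations of $Q$, with the $Y_j$ in place of the $b_j$. Every derivation $\partial$ of $Q$ satisfies
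\begin{equation}\label{eq:dxi}
\partial\xi=p\,(X_\varpi^{p-1}\,\partial X_\varpi-\partial X_u).
\end{equation}

\begin{lemma}\label{lem:derivation}
Suppose that $K$ has an $s$-relation whose free tuple is part of $b$. Then there is a derivation $\partial$ of $Q$ such that $e=\overline{\partial\xi}$ satisfies $s<|e|\le|p|$ and $\overline{\partial J}\subseteq eA$.
\end{lemma}

\begin{proof}
Let the relation be $\sum a_i\,db_i\in I_s\Omega$, with $|a_1|>s$. It shows that there is no $1$-normalised derivation $A\to R_s(K)$.

Suppose that $\partial$ is a $1$-normalised derivation of $Q$ with $\overline{\partial J}\subseteq cA$, where $c\in A$. Then $\partial$ induces a $1$-normalised derivation $A\to A/c$, so $|c|>s$. Such a $\partial$ exists for $c=1$. We may therefore take $c=p^m$ with $m$ maximal.

Let $c'$ be whichever of $pc$ and $\overline{\partial\xi}$ has the larger absolute value. Apply Lemma~\ref{lem:lift} to
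\[B=A\oplus(A/c')\varepsilon\quad(\varepsilon^2=0),\qquad I=(cA/c'A)\varepsilon,\qquad\Phi(f)=\bar f+\overline{\partial f}\,\varepsilon.\]
This gives a $1$-normalised derivation $D:A\to A/c'$ with $D\bar f\equiv\overline{\partial f}\pmod c$ for all $f$. Lift $D$ to a $1$-normalised derivation $\partial'$ of $Q$. Then $\overline{\partial'J}\subseteq c'A$. By the maximality of $m$ we have $|c'|>|pc|$, so $c'=\overline{\partial\xi}$. By \eqref{eq:dxi}, $\overline{\partial'\xi}\equiv\overline{\partial\xi}\pmod{pc}$. Hence $\overline{\partial'\xi}$ generates $c'A$. Finally $|c'|>s$ by the second paragraph, and $|c'|\le|p|$ by \eqref{eq:dxi}. So $\partial'$ is as required.
\end{proof}

\begin{proposition}\label{prop:newton}
Let $\partial$ and $e$ be as in Lemma~\ref{lem:derivation}, and let $0<r<|e|\,|p|^{1/(p-1)}$. Let $F$ be a dense metric valued field and $\phi:R_r(K)\to R_r(F)$ an isomorphism. Then $\widehat K$ and $F$ are isometrically isomorphic.
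\end{proposition}

\begin{proof}
As $r<|p|$, Lemma~\ref{lem:isometry} shows that $|p|$ is the same in $K$ and in $F$. Put
\[\eta=r/|e|,\qquad\theta=\max\{|p|,\ \eta\,|p|^{-1/(p-1)}\}<1,\qquad s_n=\theta^nr.\]
Let $J'=\{f\in Q:\bar f\in eA\}$. We first check that $\partial J'\subseteq J'$. Choose $m$ with $|p|^m\le|e|$, and $a\in A$ with $|a|^{p^m}=|e|$. Then $J'=J+X_a^{p^m}Q$. Now $\partial J\subseteq J'$ by assumption, and $\partial(X_a^{p^m})\in p^mQ\subseteq J'$.

We construct homomorphisms $\psi_n:A\to R_{s_n}(F)$ such that $\psi_0$ is induced by $\phi$ and $\psi_{n+1}\equiv\psi_n$ modulo $I_{\theta^n\eta}$. Each of them then agrees with $\phi$ modulo $I_\eta$.

Given $\psi_n$, lift it to $\Phi:Q\to\cO_F$. Then $\Phi(J)\subseteq I_{s_n}$. By Lemma~\ref{lem:close}, $|\Phi(f)|\le|e|$ for $f\in J'$, and $|\Phi(\partial\xi)|=|e|$. Put
\[\tau=-\Phi(\xi)/\Phi(\partial\xi),\qquad\text{so that}\qquad|\tau|\le s_n/|e|=\theta^n\eta.\]
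For $j\ge1$ we have $|j!|\ge|p|^{(j-1)/(p-1)}$, and hence $|\tau^j/j!|\le\theta^{j-1}|\tau|$. So the series
\[\Phi'(f)=\sum_{j\ge0}\frac{\tau^j}{j!}\,\Phi(\partial^jf)\]
converges. By the Leibniz rule it defines a homomorphism $\Phi':Q\to\cO_F$, and $\Phi'\equiv\Phi$ modulo $I_{\theta^n\eta}$.

If $f\in J$ and $j\ge1$, then $\partial^jf\in J'$, so the $j$-th term has absolute value at most $\theta^{j-1}s_n$. Thus $\Phi'(J)\subseteq I_{s_n}$. For $f=\xi$ the terms with $j=0$ and $j=1$ cancel, so $\Phi'(\xi)\in I_{s_{n+1}}$. The ideal $I=I_{s_n}/I_{s_{n+1}}$ of $R_{s_{n+1}}(F)$ satisfies $pI=I^2=0$, because $s_n<|p|\le\theta$. Lemma~\ref{lem:lift}, applied to $\Phi'$, now provides $\psi_{n+1}$.

The $\psi_n$ converge to a homomorphism $A\to\cO_F$ which agrees with $\phi$ modulo $I_\eta$. Apply Lemma~\ref{lem:close}.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
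The implication (1)$\Rightarrow$(2) is Corollary~\ref{cor:shift}(1), and (2)$\Rightarrow$(3) is trivial when $\rho(K)>0$.

(2)$\Rightarrow$(1). By Corollary~\ref{cor:shift}(2), for each $n\ge2$ there are $K_n,F_n$ with $K_n\PP\equiv K\PP$ and $F_n\PP\equiv F\PP$, and an isomorphism $R_{1/n}(K_n)\to R_{1/n}(F_n)$. These isomorphisms preserve absolute values by Lemma~\ref{lem:isometry}. Let $K'$ and $F'$ be the metric ultraproducts along a non-principal ultrafilter. We obtain an isometric ring isomorphism from the image of $\prod\cO_{K_n}$ in $K'$ onto the image of $\prod\cO_{F_n}$ in $F'$. These images contain the open unit balls, so their fraction fields are $K'$ and $F'$. Hence $K\PP\equiv K'\PP\cong F'\PP\equiv F\PP$.

(3)$\Rightarrow$(1). By Corollary~\ref{cor:shift}(2) we may assume that $K$ and $F$ are saturated and that there is an isomorphism $\phi:R_r(K)\to R_r(F)$.

In equicharacteristic $0$, the fields now have isomorphic residue fields and the same value group $\Rp$. So \cite[Theorem~A]{HL} applies.

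In characteristic $p$, take $K_0,F_0$ as in Proposition~\ref{prop:based}. Proposition~\ref{prop:charp} gives an isometric isomorphism $\widehat{K_0}\cong\widehat{F_0}$.

In mixed characteristic, choose an $s$-relation in $K$ with $r<s\,|p|^{1/(p-1)}$. Apply Proposition~\ref{prop:based}, taking for $b^0$ the free tuple of the relation and for $S$ a finite set of witnesses. The relation then holds in $K_0$. Lemma~\ref{lem:derivation} and Proposition~\ref{prop:newton} again give an isometric isomorphism $\widehat{K_0}\cong\widehat{F_0}$.

In the last two cases, $K\PP\equiv\widehat{K_0}\PP\cong\widehat{F_0}\PP\equiv F\PP$.
\end{proof}

\section{Perfectoid subfields}\label{S:perfectoid}

For algebraic extensions of $\QQ_p$, the link between an unbounded different and deep ramification is due to Coates and Greenberg \cite{CG}. Here the residue field may be imperfect, and what the different detects is a perfectoid subfield.

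\begin{theorem}[Theorem B]\label{thm:perfectoid}
Let $K$ be a dense metric valued field of mixed characteristic. Then $\delta(K)=0$ if and only if some $L$ with $L\PP\equiv K\PP$ contains a perfectoid subfield.
\end{theorem}

\begin{proof}
We use Proposition~\ref{prop:based} for a single field, taking $\phi$ to be the identity.

Suppose first that $L\PP\equiv K\PP$ and that $E\subseteq L$ is perfectoid. We may assume that $L$ is saturated. Choose $\varpi\in\cO_E$ and $u\in\cO_E^\times$ with $\varpi^p=pu$. Choose a countable set $S_0\subseteq\cO_E$ containing $\varpi$ and $u$, such that every element of $S_0$ has the form $y^p+pz$ with $y,z\in S_0$.

Assume that $L$ has an $s$-relation. Take a based subfield which contains $S_0$ and the witnesses of the relation, and whose free family contains the tuple of the relation. Let $A$ be its valuation ring, and let $\partial$ and $e\neq0$ be given by Lemma~\ref{lem:derivation}. Then $\partial$ induces a derivation $D:A\to A/e$. The submodule $M$ generated by $D(S_0)$ satisfies $M=pM$. As $p$ is nilpotent in $A/e$, we get $M=0$. So $D\varpi=Du=0$, and \eqref{eq:dxi} gives $e\in peA$, which is absurd. Hence $\delta(K)=0$.

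Conversely, suppose that $\delta(K)=0$. Let $(K_0,b)$ be a based subfield of $K^{\me}$ as in Proposition~\ref{prop:based}, and put $\Omega=\Omega_{\cO_{K_0}/\ZZ}$. By \eqref{eq:basis}, the $db_i$ generate $\Omega/p\Omega$, and hence $\Omega/p^n\Omega$ for every $n$. They are linearly independent over $\cO_{K_0}/p^n$, since $K^{\me}$ has no $|p|^n$-relation. The coordinate functions therefore give $i$-normalised derivations modulo $p^n$, compatible as $n$ varies.

Put $H=\widehat{K_0}$ and $A=\cO_H$. Then $(H,b)$ is based, and in the limit we obtain $i$-normalised derivations $D_i:A\to A$. Extend them to $H$ and set $N(x)=\sup_i|D_ix|$.

\begin{claim}
Let $k\ge1$ and $m=p^k$. If $x\in A$ and $N(x)\le|p|^m$, then $x$ is a $p^k$-th power modulo $p$.
\end{claim}

Put $q=p^m$, and let $\alpha$ now range over multi-indices with $0\le\alpha_i<q$. Iterating \eqref{eq:basis} shows that every element of $A$ is congruent modulo $p$ to a sum $\sum c_\alpha^qb^\alpha$. Hence
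\[x\equiv\sum_\alpha\lambda_\alpha b^\alpha\pmod{p^m},\qquad\text{where }\lambda_\alpha=\sum_{l<m}p^l\,c_{\alpha,l}^q\text{ with }c_{\alpha,l}\in A.\]
Each $D_i$ preserves $p^mA$, and it maps $x$ and the $\lambda_\alpha$ into $p^mA$. So for $1\le j\le m$,
\[0\equiv b_i^jD_i^jx\equiv j!\sum_\alpha\binom{\alpha_i}{j}\lambda_\alpha b^\alpha\pmod{p^m}.\]
Since $p^m\nmid j!$, it follows that $\sum_\alpha\binom{\alpha_i}{j}c_{\alpha,0}^qb^\alpha\equiv0\pmod p$. Every integer is congruent to its $q$-th power modulo $p$. So \eqref{eq:orth}, with exponent $q$, shows that each term of this sum lies in $pA$. If $c_{\alpha,0}^q\notin pA$, then $p$ divides $\binom{\alpha_i}{p^l}$ for all $i$ and all $l<k$. By Lucas's Theorem, $p^k$ then divides every $\alpha_i$. Therefore $x\equiv\sum c_{\alpha,0}^qb^\alpha$ is a $p^k$-th power modulo $p$. This proves the claim.

Let $L$ be the metric ultrapower of $H$ along a non-principal ultrafilter $\cD$ on $\mathbb N$. Then $L\PP\equiv K\PP$. Let $E\subseteq L$ consist of the classes of bounded sequences $(x_n)$ with $\lim_{\cD}N(x_n)=0$. By the product and quotient rules, $E$ is a subfield. It contains the class of $(y_n^{p^{k_n}})$ whenever $y_n\in A$ and $\lim_{\cD}k_n=\infty$. As $H$ is dense, so is $E$.

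It remains to show that every $x\in\cO_E$ is a $p$-th power modulo $p\cO_E$, for then the closure of $E$ is perfectoid. Represent $x$ by a sequence $(x_n)$ with $\lim_{\cD}N(x_n)=0$. If $|x_n|>1$ for almost all $n$, then $x$ is a unit and we may replace it by its inverse. So assume that $x_n\in A$. By the claim, $x_n\equiv y_n^{p^{k_n}}\pmod p$ for some $y_n\in A$ and some $k_n$ with $\lim_{\cD}k_n=\infty$. The class $z$ of $(y_n^{p^{k_n-1}})$ lies in $\cO_E$, and $|x-z^p|\le|p|$.
\end{proof}

\section{Scale invariant fields}\label{S:scale}

For $s>0$ let $K^{(s)}$ be the field $K$ with the absolute value $|\cdot|^s$. We call $K$ \emph{scale invariant} if $K^{(s)}\PP\equiv K\PP$ for all $s$. Such a field has equicharacteristic, because $|p|$ is part of its theory. By Theorem~\ref{thm:main}, a dense field of equicharacteristic is scale invariant if and only if $\fR_r(K)^{\sh}$ does not depend on $r$.

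Let $(L,\cO)$ be a valued field of any rank, and let $t\in\cO$ be a non-zero non-unit. Put
\[|x|_t=\inf\{2^{-m/n}:m\in\ZZ,\ n\ge1,\ x^n\in t^m\cO\}\in[0,\infty],\]
and let $L_t$ be the real-valued field $\{x:|x|_t<\infty\}/\{x:|x|_t=0\}$. It depends only on the value of $t$. It is unchanged if
\begin{enumerate}
\item[(a)] $\cO$ is replaced by a coarsening in which $t$ is a non-unit, or
\item[(b)] $L$ is replaced by the residue field, with its induced valuation, of a coarsening in which $t$ is a unit.
\end{enumerate}

\begin{theorem}[Theorem C]\label{thm:scale}
Let $K,F$ be dense scale invariant metric valued fields. Then $K\PP\equiv F\PP$ if and only if $k_{K^{\me}}\equiv k_{F^{\me}}$. Moreover, $K\PP\equiv F\PP$ whenever $K\equiv F$ as pure fields.
\end{theorem}

\begin{proof}
If $K\PP\equiv F\PP$, then $k_{K^{\me}}\equiv k_{F^{\me}}$ by Lemma~\ref{lem:bf}.

For the other statements, say that a valuation on a field $L$ has \emph{type $K$} if it is henselian and non-trivial, and every $L_t$ is complete with $L_t\PP\equiv K\PP$. The valuation of a classical ultrapower $L$ of $K$ has type $K$. Indeed, for $t=(t_i)$, Fact~\ref{fact:ultra} identifies $L_t$ with the metric ultraproduct of the $K^{(s_i)}$, where $|t_i|^{s_i}=1/2$. By (b), the induced valuation on the residue field of any proper coarsening also has type $K$. The field $k_{K^{\me}}$ is such a residue field, for the coarsening $\{x:\st|x|\le1\}$. So is every ultrapower of $k_{K^{\me}}$, since an iterated ultrapower is an ultrapower.

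Now assume that $k_{K^{\me}}\equiv k_{F^{\me}}$ or that $K\equiv F$ as fields. By Keisler--Shelah, some field $L$ carries both a valuation of type $K$ and a valuation of type $F$. If $L$ is not separably closed, the two valuations have a common non-trivial coarsening, by F.~K.~Schmidt's Theorem \cite[Theorem~4.4.1]{EP}. Take $t\ne0$ in its maximal ideal. By (a), both valuations give the same $L_t$, so $K\PP\equiv L_t\PP\equiv F\PP$.

If $L$ is separably closed, then each $L_t$ is separably closed, complete and non-trivially valued. Hence it is algebraically closed. Both $K$ and $F$ have equicharacteristic $\operatorname{char}L$. So $K\PP\equiv F\PP$ by quantifier elimination for algebraically closed metric valued fields \cite{BY}.
\end{proof}

\begin{proposition}
The following metric valued fields are scale invariant:
\begin{enumerate}
\item the Hahn field $k((t^\Gamma))$ and the completion of $k(t^\Gamma)$, for any field $k$ and any non-trivial divisible subgroup $\Gamma\subseteq(\mathbb R,+)$;
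\item every perfect dense field of equicharacteristic.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) For rational $s>0$, the substitution $t^\gamma\mapsto t^{s\gamma}$ is an isometric isomorphism $K^{(s)}\to K$. For arbitrary $s>0$, choose rationals $s_n\to s$. By Fact~\ref{fact:ultra}, a non-principal metric ultraproduct of the $K^{(s_n)}$ is a metric ultrapower of $K^{(s)}$.

(2) We may assume that $K$ is saturated. Then it is spherically complete, with value group $\Rp$ and perfect residue field, so it is tame. Two tame fields of equicharacteristic are elementarily equivalent if their value groups and their residue fields are \cite[Theorem~1.4]{Ku}. Hence $K\equiv H$ as valued fields, where $H=k_K((t^{\mathbb R}))$.

The automorphisms of the valued field $H$ act transitively on the values in $(0,1)$. So the equivalence persists when the value $1/2$ is named on both sides. By Keisler--Shelah there is an isomorphism of classical ultrapowers which respects this value. It induces an isometric isomorphism of the metric ultrapowers, as in \cite[Proposition~5.2]{HL}. Thus $K\PP\equiv H\PP$. The same argument applies to $K^{(s)}$, with the same $H$.
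\end{proof}

By Theorem~\ref{thm:scale}, the shifted residue field is a complete invariant for all dense metric valued fields of characteristic $p$ if and only if all of them are scale invariant. For imperfect fields in general we leave this open.

\begin{thebibliography}{99}

\bibitem{BY} I.~Ben Yaacov, \emph{Model theoretic properties of metric valued fields}, J. Symb. Log. \textbf{79} (2014), 655--675.

\bibitem{BBHU} I.~Ben Yaacov, A.~Berenstein, C.~W. Henson and A.~Usvyatsov, \emph{Model theory for metric structures}, in: Model theory with applications to algebra and analysis, Vol.~2, Cambridge Univ. Press, 2008, 315--427.

\bibitem{CG} J.~Coates and R.~Greenberg, \emph{Kummer theory for abelian varieties over local fields}, Invent. Math. \textbf{124} (1996), 129--174.

\bibitem{vdD} L.~van den Dries, \emph{Lectures on the model theory of valued fields}, in: Model theory in algebra, analysis and arithmetic, Lecture Notes in Math. 2111, Springer, 2014, 55--157.

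\bibitem{EP} A.~J. Engler and A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, premi\`ere partie}, Publ. Math. IH\'ES \textbf{20} (1964).

\bibitem{HL} M.~Hils and S.~M. Ludwig, \emph{An approximate AKE principle for metric valued fields}, arXiv:2208.10186.

\bibitem{JK} F.~Jahnke and K.~Kartas, \emph{Beyond the Fontaine--Wintenberger theorem}, arXiv:2304.05881.

\bibitem{JKV} F.~Jahnke, M.~Ketelsen and F.~Vermeulen, \emph{AKE principles in roughly deeply ramified henselian valued fields}, arXiv:2609.15376.

\bibitem{JL} F.~Jahnke and F.~Lavaud, \emph{Perfectoid fields in the language of rings}, arXiv:2602.20847.

\bibitem{JS} F.~Jahnke and J.~van der Schaaf, \emph{AKE principles for deeply ramified fields}, arXiv:2603.29528.

\bibitem{Ku} F.-V. Kuhlmann, \emph{The algebra and model theory of tame valued fields}, J. Reine Angew. Math. \textbf{719} (2016), 1--43.

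\bibitem{LL} J.~Lee and W.~Lee, \emph{On the structure of certain valued fields}, arXiv:1608.07656.

\bibitem{RSS} S.~Rideau-Kikuchi, T.~Scanlon and P.~Simon, \emph{The tilting equivalence as a bi-interpretation}, arXiv:2505.01321.

\bibitem{Sch} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES \textbf{116} (2012), 245--313.

\end{thebibliography}

\end{document}
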